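\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\sam}{\mathsf{sam}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Sample Complexity Bounds\\ for Testing Edge Distributions}
\author{Claude}
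\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fei showed that testing bipartiteness, triangle-freeness and square-freeness of a distribution over the edges of an $n$-vertex graph takes $\Theta(n)$, $n^{4/3\pm o(1)}$ and $n^{9/8\pm o(1)}$ samples, respectively. We give a short, self-contained proof of this theorem.

The hardest part of the original proof is the upper bound for squares. We replace it by a half-page argument that uses nothing about squares except their Tur\'an number. For every graph $H$ with $t\geq 2$ edges, the argument tests $H$-freeness with $18t\cdot\ex(n,H)^{1-1/t}/\eps$ samples, which also proves a conjecture of Fei. The three lower bounds follow from one lemma on two-fold lifts, and we simplify the extremal graph needed for squares.
\end{abstract}

\section{Introduction}

Let $\mu$ be an unknown probability distribution over $\binom{[n]}{2}$, the set of possible edges on the vertex set $[n]$. Its support is a graph. How many samples does it take to decide whether this graph has a given property, or whether a constant fraction of the mass must be moved to obtain the property? Fei \cite{Fei26} raised this question and answered it for three basic properties. (A \emph{square} is a $4$-cycle.)

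\begin{theorem}[{\cite[Theorem 1.1]{Fei26}}, informal]\label{thm:informal}
For edge distributions on $n$ vertices, the number of samples needed is $\Theta(n)$ for bipartiteness, $n^{4/3\pm o(1)}$ for triangle-freeness, and $n^{9/8\pm o(1)}$ for square-freeness.
\end{theorem}

This paper gives a simpler proof of Theorem~\ref{thm:informal}. Apart from elementary inequalities, the only result used without proof is Bertrand's postulate.

\subsection{Distribution-Free Testing}

The formal statement is phrased in the sample-based model of Goldreich, Goldwasser and Ron \cite{GGR98}.

\begin{definition}
Let $\cH$ be a nonempty family of subsets of a finite set $\Lambda$, and let $\eps\in(0,1)$. A set $E\subseteq\Lambda$ is \emph{$\eps$-far} from $\cH$ under a distribution $\mu$ on $\Lambda$ if $\mu(E\triangle F)\geq\eps$ for all $F\in\cH$. A \emph{tester} receives $m$ independent samples from $\mu$, each labeled by whether it lies in $E$. For all $E$ and $\mu$, it must accept with probability at least $2/3$ if $E\in\cH$, and reject with probability at least $2/3$ if $E$ is $\eps$-far from $\cH$. The least positive $m$ for which a tester exists is denoted by $\sam(\cH,\eps)$.
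\end{definition}

Write $\cG^{\mathrm{bip}}_n$, $\cG^{\mathrm{tri}}_n$, $\cG^{\mathrm{squ}}_n$ and $\cG^{H\textup{-free}}_n$ for the families of bipartite, triangle-free, square-free and $H$-free subsets of $\binom{[n]}{2}$.

\begin{theorem}[{\cite[Theorem 1.5]{Fei26}}]\label{thm:main}
For every $\eps\in(0,\frac1{10})$,
\begin{align}
\Omega(n)&\leq\sam\big(\cG^{\mathrm{bip}}_n,\eps\big)\leq O(n/\eps),\label{eq:bip}\\
n^{4/3}\exp\big(-O(\sqrt{\log n})\big)&\leq\sam\big(\cG^{\mathrm{tri}}_n,\eps\big)\leq O(n^{4/3}/\eps),\label{eq:tri}\\
n^{9/8}\exp\big(-O(\sqrt{\log n})\big)&\leq\sam\big(\cG^{\mathrm{squ}}_n,\eps\big)\leq O(n^{9/8}/\eps).\label{eq:squ}
\end{align}
\end{theorem}

We prove the upper bounds with one-sided error and the lower bounds against two-sided error. Our proofs cover all $\eps\leq 1/4$.

\begin{remark}
Theorem~\ref{thm:informal} concerns unlabeled samples and total variation distance. The same bounds hold there. If $\mu$ is at distance at least $\eps$ from every distribution whose support has the property, then conditioning $\mu$ on a set $F$ with the property shows that $\mu(F)\leq1-\eps$. Thus $E=\supp(\mu)$ is $\eps$-far, and the upper bounds apply. In the other direction, all our hard instances have $E=\supp(\mu)$, and the far ones have $\mu(F)\leq 3/4$ for every $F$ with the property.
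\end{remark}

\subsection{Additional Results}

The upper bounds in \eqref{eq:tri} and \eqref{eq:squ} are special cases of a statement that does not mention graphs. A \emph{violation} of a downward-closed family $\cH$ is an inclusion-minimal set that is not in $\cH$.

\begin{theorem}\label{thm:general}
Let $t,D$ be positive integers, and let $\cH$ be a nonempty downward-closed family of subsets of a finite set. Suppose that every member of $\cH$ has at most $D$ elements and every violation has at most $t$ elements. Then for all $\eps\in(0,1)$,
\[
\sam(\cH,\eps)\leq 18t\,D^{1-1/t}/\eps .
\]
\end{theorem}

For $H$-freeness, the violations are the copies of $H$. We may take $D$ to be the Tur\'an number $\ex(n,H)$, the largest size of a member of $\cG^{H\textup{-free}}_n$.

\begin{corollary}\label{cor:turan}
If $H$ has $t\geq2$ edges and $n\geq2$, then $\sam\big(\cG^{H\textup{-free}}_n,\eps\big)\leq 18t\cdot\ex(n,H)^{1-1/t}/\eps$.
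\end{corollary}

Conjecture 8.1 of \cite{Fei26} asks for a bound $O_\eps(\ex(n,H)^{1-c})$ with some $c=c(H)>0$. Corollary~\ref{cor:turan} proves it with $c=1/t$. Since a fixed tree has Tur\'an number $O(n)$, the corollary also contains the bound $O(n^{1-1/t}/\eps)$ for trees, which has a separate inductive proof in \cite[Section 6]{Fei26}.

\subsection{Related Work}

The closest predecessor of Theorem~\ref{thm:general} is the hypergraph birthday lemma of Chen, Fei and Patel \cite[Lemma 2.2]{CFP24}, which extends an argument of Dolev and Ron \cite{DR11}. It gives a bound of the same shape with the size of the whole domain in place of $D$. This suffices for triangles but yields only $O(n^{3/2}/\eps)$ for squares. To reach the exponent $9/8$, Fei \cite[Section 5]{Fei26} combines linear programming duality, Hall's theorem, couplings of sampling processes and a spectral inequality in a dichotomy between ``dilute'' and ``concentrated'' distributions. Whether the Tur\'an bound could be used as a black box was left open there \cite[Section 2.2.1]{Fei26}. Our proof uses it in just this way.

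The ingredients of our upper bound have familiar relatives. Under the uniform distribution, it is standard to find many disjoint violations and show that a random sample contains one of them; see e.g.\ \cite{FLN02}. Bounding the waiting time for the next informative sample is the idea behind conversions of mistake bounds into PAC bounds \cite{Lit89}. Viewing the sample as a random part of a larger one goes back to \cite{VC71}. For other general bounds on sample-based testing, in terms of VC dimension and of sample compression, see \cite{BFH21} and \cite[Theorem 3.3]{CFHPS26}.

Our treatment of bipartiteness and of the lower bounds streamlines existing arguments. Goldreich and Ron \cite[Theorem 4.6]{GR16} proved \eqref{eq:bip} for the uniform distribution, and our union bound is the one in \cite{Fei26}. The use of two-fold lifts is taken from \cite{Fei26}, where it is traced to \cite{AKKR08}. The graph for triangles is that of Ruzsa and Szemer\'edi \cite{RS78}, built from Behrend's set \cite{Beh46}. The graph for squares is a variant of the one in \cite[Section 7.2]{Fei26}, which combines the layered graph of Timmons and Verstra\"ete \cite[Theorem 7.1]{TV15} with Ruzsa's parabola construction \cite{Ruz93}. A similar construction for $5$-cycles appears in \cite[Section 7]{CFSZ21}.

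\section{Technical Overview}

\paragraph{Upper bounds.}
Suppose $E$ is $\eps$-far from square-free, and let $D=\ex(n,C_4)\leq n^{3/2}$. Imagine reading a long stream of samples. We put each new edge of $E$ into a pool, and we take a square out of the pool as soon as one appears. The pool stays square-free, and this has two consequences. First, it always misses $\eps$ of the mass of $E$, so edges keep entering at rate at least $\eps$. Second, it never holds more than $D$ edges, so squares must keep leaving. After about $D/\eps$ samples, we have therefore collected $2D$ squares.

These squares may share edges, but they occupy \emph{disjoint positions in the stream}. If we keep each position with probability $D^{-1/4}$, then each square survives with probability $1/D$, independently of the others, so one of them is likely to survive. The kept positions form an ordinary independent sample, of expected size $O(D^{3/4}/\eps)=O(n^{9/8}/\eps)$.

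\paragraph{Lower bounds.}
Each hard instance is a random two-fold lift of a base graph. The parities of the cycles in the base graph decide whether the lift has the property, and these parities stay hidden until a whole cycle has been sampled. For squares, we need a base graph with $n^{3/2-o(1)}$ edges, each in exactly one square. We arrange its four layers so that a square meeting all of them satisfies the convex equation $a+2b+c=4d$. A single Behrend set then handles every case. This removes the quadratic residues, the primes in progressions and the random translates used in \cite{Fei26}.

\section{Preliminaries}

\subsection{The Canonical Tester}

Let $\cH$ be nonempty and downward-closed. The \emph{canonical tester} rejects exactly when the samples that lie in $E$ form a set outside $\cH$, that is, when they include a violation. It never rejects a set $E\in\cH$. To analyze it on a set $E$ that is $\eps$-far from $\cH$, we need only the following case of the definition:
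\begin{equation}\label{eq:far}
\mu(E\setminus P)\geq\eps\qquad\text{for every }P\subseteq E\text{ with }P\in\cH.
\end{equation}

\subsection{Two-Fold Lifts}

Let $G$ be a graph with vertex set $V$, and let $w\in\bF_2^{E(G)}$. The \emph{lift} $R_w$ is the graph on $V\times\bF_2$ in which each edge $uv$ of $G$ is replaced by the two edges $\{(u,s),(v,s+w_{uv})\}$, $s\in\bF_2$. A $t$-cycle of $G$ lifts to two disjoint $t$-cycles if $w$ sums to $0$ on it, and to one $2t$-cycle otherwise. When $n\geq2|V|$, we regard $R_w$ as a subset of $\binom{[n]}{2}$ by fixing an injection $V\times\bF_2\to[n]$.

We will also use the following union bound. If $m$ edges of $G$ are drawn independently and uniformly, then
\begin{equation}\label{eq:union}
\mathbb{P}[\text{$r$ given distinct edges are all drawn}]\leq\big(m/|E(G)|\big)^r.
\end{equation}

\begin{lemma}\label{lem:lift}
Let $G$ have at most $n/2$ vertices, and let $\cG$ be a family of subsets of $\binom{[n]}{2}$. Let $Z$ be a subspace of $\bF_2^{E(G)}$ and $Y$ a coset of $Z$. Suppose that:
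\begin{enumerate}[label=(\arabic*)]
\item $R_y\in\cG$ for every $y\in Y$;
\item for every $z\in Z$, each member of $\cG$ misses at least a quarter of the edges of $R_z$;
\item with probability greater than $2/3$ over independent uniform edges $e_1,\dots,e_m$ of $G$, some $y^*\in Y$ vanishes on $e_1,\dots,e_m$.
\end{enumerate}
Then $\sam(\cG,\eps)>m$ for all $\eps\leq1/4$.
\end{lemma}

\begin{proof}
Let $E=R_w$ and let $\mu$ be uniform on $E$, where $w$ is uniform either in $Y$ or in $Z$. By (1) and (2), a tester accepts with probability at least $2/3$ in the first case and at most $1/3$ in the second.

All labels are positive, and the $i$-th sample is a random one of the two lifts of a uniform edge $e_i$ of $G$. So the samples depend on $w$ only through $w_{e_1},\dots,w_{e_m}$. Condition on $e_1,\dots,e_m$, and suppose $y^*$ exists as in (3). The bijection $z\mapsto z+y^*$ from $Z$ to $Y$ preserves these $m$ bits, so the samples have the same conditional distribution in both cases. Hence, with at most $m$ samples, the two acceptance probabilities differ by less than $1/3$, a contradiction.
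\end{proof}

\section{Testing Bipartiteness}

\subsection{Upper Bound}

Let $E$ be $\eps$-far from bipartite, and take $m=\lceil(n+2)/\eps\rceil$ samples. For each $2$-coloring of $[n]$, the monochromatic edges of $E$ have mass at least $\eps$ by \eqref{eq:far}. The probability that some coloring has none of these edges sampled is therefore at most $2^ne^{-\eps m}<1/3$. Otherwise the canonical tester rejects. This proves the upper bound in \eqref{eq:bip}.

\subsection{Lower Bound}

Let $N=\lfloor n/2\rfloor\geq3$ and $m=\lfloor(N-1)/4\rfloor$. We apply Lemma~\ref{lem:lift} to $G=K_N$ with
\[
Z=\big\{(x_u+x_v)_{uv}: x\in\bF_2^N\big\},\qquad Y=\big\{(x_u+x_v+1)_{uv}: x\in\bF_2^N\big\}.
\]
Given $x$, color the vertex $(u,s)$ by $s+x_u$. This properly colors the corresponding lift $R_y$, which gives (1). In the corresponding lift $R_z$, the two color classes span two disjoint copies of $K_N$. All edges of $R_z$ lie in equally many triangles, and a bipartite graph misses an edge of each triangle, so it misses at least a third of the edges. This gives (2).

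By \eqref{eq:union}, the edges $e_1,\dots,e_m$ contain a cycle with probability at most
\[
\sum_{r\geq3}N^r\bigg(\frac{m}{\binom N2}\bigg)^r\leq\sum_{r\geq3}2^{-r}=\frac14.
\]
If they do not, they have a proper $2$-coloring $x$, and $y^*=(x_u+x_v+1)_{uv}$ vanishes on them. This gives (3), and the lower bound in \eqref{eq:bip} follows.

\section{Upper Bounds for Subgraph-Freeness}

\subsection{The Pool Argument}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $E$ be $\eps$-far from $\cH$ under $\mu$, and put $m=\lfloor18tD^{1-1/t}/\eps\rfloor$. We show that $m$ samples include a violation contained in $E$ with probability at least $2/3$. Let $x_1,x_2,\dots$ be an infinite sequence of independent samples from $\mu$.

\paragraph{Step 1: collecting violations.}
Start with an empty pool $P$, and do the following for $i=1,2,\dots$.
\begin{itemize}
\item If $x_i\in E\setminus P$, \emph{admit} $x_i$: add it to $P$, tagged with the index $i$. Otherwise skip it.
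\item If now $P\notin\cH$, choose a violation inside $P$ by some fixed rule, and delete its elements from $P$, together with their tags.
\end{itemize}
After every round we have $P\subseteq E$ and $P\in\cH$. Indeed, by induction a violation found in round $i$ must contain $x_i$, so deleting it leaves a subset of the previous pool.

By \eqref{eq:far}, each sample is thus admitted with probability at least $\eps$, conditioned on the past. So the round $T$ of the $(3tD)$-th admission satisfies $\bE[T]\leq3tD/\eps$. At the end of round $T$ the pool holds at most $D$ elements. Hence at least $3tD-D\geq2tD$ tags have been deleted, at most $t$ at a time, and no tag is deleted twice. We obtain pairwise disjoint sets $I_1,\dots,I_{2D}\subseteq[T]$, each of size at most $t$, such that each $\{x_i:i\in I_j\}$ is a violation contained in $E$.

\paragraph{Step 2: thinning.}
Mark each index with probability $p=D^{-1/t}$, independently of the other indices and of the samples. Conditioned on the samples, the sets $I_j$ are fully marked independently, each with probability at least $p^t=1/D$. So the probability that none is fully marked is at most $(1-1/D)^{2D}\leq e^{-2}<1/6$.

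The expected number of marked indices in $[T]$ is $p\,\bE[T]\leq3tD^{1-1/t}/\eps$. By Markov's inequality, there are more than $m$ of them with probability at most $1/6$.

Thus, with probability at least $2/3$, the samples at the first $m$ marked indices include a violation contained in $E$. Since the marks are independent of the samples, these are distributed as $m$ independent samples from $\mu$.
\end{proof}

\subsection{Triangles and Squares}

For triangles, Corollary~\ref{cor:turan} and the trivial bound $\ex(n,C_3)\leq n^2$ give
\[
\sam\big(\cG^{\mathrm{tri}}_n,\eps\big)\leq54\,n^{4/3}/\eps.
\]
For squares, we recall the classical count from \cite{KST54}. In a square-free graph any two vertices have at most one common neighbor, so $\sum_v\deg(v)(\deg(v)-1)\leq n^2$, and hence $\sum_v\deg(v)^2\leq2n^2$. By Cauchy--Schwarz, $\ex(n,C_4)\leq n^{3/2}$. Corollary~\ref{cor:turan} now gives
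\[
\sam\big(\cG^{\mathrm{squ}}_n,\eps\big)\leq72\,n^{9/8}/\eps.
\]
These are the upper bounds in \eqref{eq:tri} and \eqref{eq:squ}.

\section{Lower Bounds for Subgraph-Freeness}

\subsection{Planted Cycles and Behrend Sets}

\begin{lemma}\label{lem:planted}
Let $t\in\{3,4\}$. Suppose $G$ has at most $n/2$ vertices, is the edge-disjoint union of $q$ ``planted'' $t$-cycles, and contains no other $t$-cycle. Then $\sam\big(\cG^{C_t\textup{-free}}_n,\eps\big)>q^{1-1/t}$ for all $\eps\leq1/4$.
\end{lemma}

\begin{proof}
Let $Z$ consist of the vectors that sum to $0$ on every planted cycle, and $Y$ of those that sum to $1$ on every planted cycle. We check the conditions of Lemma~\ref{lem:lift} with $m=\lfloor q^{1-1/t}\rfloor$.

(1) In a lift, the two copies of a vertex are not adjacent and have no common neighbor. As $t\leq4$, a $t$-cycle of $R_y$ would therefore project to a $t$-cycle of $G$, which is planted. But for $y\in Y$, the lift of a planted cycle is a $2t$-cycle, and this contains no $t$-cycle.

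(2) For $z\in Z$, the graph $R_z$ is an edge-disjoint union of $t$-cycles. A $C_t$-free graph misses an edge of each.

(3) By \eqref{eq:union}, some planted cycle has all its edges drawn with probability at most $q\,(m/(tq))^t\leq t^{-t}<1/3$. Otherwise, let $y^*$ be $1$ on one undrawn edge of each planted cycle, and $0$ elsewhere.
\end{proof}

Both base graphs come from the following form of Behrend's construction. We include the usual proof.

\begin{lemma}[\cite{Beh46}]\label{lem:behrend}
For every sufficiently large prime $p$, there is a set $B\subseteq\bF_p$ of size at least $p\exp(-O(\sqrt{\log p}))$ with the following property. If $1\leq r\leq8$ and $a_1,\dots,a_r,b\in B$ satisfy $a_1+\dots+a_r=rb$, then $a_1=\dots=a_r=b$.
\end{lemma}

\begin{proof}
Let $d=\lceil\sqrt{\log p}\rceil$ and $s=\lfloor p^{1/d}/8\rfloor$. The squared Euclidean norm takes at most $ds^2$ values on $\{0,\dots,s-1\}^d$, so some sphere centered at the origin contains at least $s^{d-2}/d=p\exp(-O(\sqrt{\log p}))$ of these vectors. Let $B$ consist of the integers having these vectors as their digits in base $8s$.

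A sum of at most eight elements of $B$ involves no carries and is less than $(8s)^d\leq p$. So the equation $a_1+\dots+a_r=rb$ in $\bF_p$ also holds for the digit vectors. Since these have equal norms, $\sum_i\|a_i-b\|^2=2r\|b\|^2-2\langle\sum_ia_i,b\rangle=0$.
\end{proof}

\subsection{The Construction for Triangles}

By Bertrand's postulate, choose a prime $p=\Theta(n)$ with $6p\leq n$, and take $B$ from Lemma~\ref{lem:behrend}. On the vertex set $\bF_p\times\{0,1,2\}$, plant the triangle
\[
(x,0),\quad(x+a,1),\quad(x+2a,2)
\]
for each $x\in\bF_p$ and $a\in B$, and give its edges the \emph{label} $a$. An edge determines $a$ and $x$, so the planted triangles are edge-disjoint.

Any triangle has one vertex in each of the layers $0,1,2$. The labels $a,b,c$ of its edges between layers $01$, $12$ and $02$ satisfy $a+b=2c$. Hence $a=b=c$, and the triangle is planted. Lemma~\ref{lem:planted} with $q=p|B|\geq n^2\exp(-O(\sqrt{\log n}))$ proves the lower bound in \eqref{eq:tri}.

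\subsection{The Construction for Squares}

Choose a prime $p=\Theta(\sqrt n)$ with $8p^2\leq n$, take $B$ from Lemma~\ref{lem:behrend}, and put $\varphi(a)=(a,a^2)\in\bF_p^2$. On the vertex set $\bF_p^2\times\{0,1,3,4\}$, plant the square
\[
(x,0),\quad(x+\varphi(a),1),\quad(x+3\varphi(a),3),\quad(x+4\varphi(a),4),
\]
in this cyclic order, for each $x\in\bF_p^2$ and $a\in B$. Give its edges the label $a$. An edge with label $a$ between $(u,i)$ and $(v,j)$ satisfies $v-u=(j-i)\varphi(a)$. So an edge again determines $a$ and $x$, and the planted squares are edge-disjoint.

\begin{lemma}\label{lem:square}
Every square in this graph is planted.
\end{lemma}

\begin{proof}
First suppose the square meets all four layers. Let $a,b,c,d$ be the labels of its edges between layers $01$, $13$, $34$ and $04$. Comparing first coordinates gives $a+2b+c=4d$. By Lemma~\ref{lem:behrend} the four labels are equal, so the square is planted.

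Otherwise two of its vertices, $(u,i)$ and $(u',i)$, lie in the same layer. They are not adjacent, so each is adjacent to both of the other vertices $(v,j)$ and $(w,k)$. Put $\alpha=j-i$ and $\beta=k-i$, where we may assume $|\alpha|\leq|\beta|$. There are labels $a,b,c,d\in B$ with
\[
v=u+\alpha\varphi(a)=u'+\alpha\varphi(b),\qquad w=u+\beta\varphi(c)=u'+\beta\varphi(d).
\]
Since $u\neq u'$, we have $a\neq b$. The two resulting expressions for $u'-u$ give
\[
\alpha(a-b)=\beta(c-d)\neq0,\qquad\alpha(a^2-b^2)=\beta(c^2-d^2).
\]
Dividing, we get $a+b=c+d$. Eliminating $d$ from the first equation then yields
\begin{equation}\label{eq:convex}
(\beta+\alpha)a+(\beta-\alpha)b=2\beta c.
\end{equation}
If $j=k$, then $\alpha=\beta$, so \eqref{eq:convex} gives $a=c$ and thus $(v,j)=(w,k)$, a contradiction. If $j\neq k$, then $(|\alpha|,|\beta|)$ is $(1,2)$ or $(1,4)$, because the gaps between consecutive layers around the cycle are $1,2,1,4$. So $\beta+\alpha$ and $\beta-\alpha$ are nonzero integers of the same sign, and $|2\beta|\leq8$. Lemma~\ref{lem:behrend} applied to \eqref{eq:convex} gives $a=b$, again a contradiction.
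\end{proof}

Lemma~\ref{lem:planted} with $q=p^2|B|\geq n^{3/2}\exp(-O(\sqrt{\log n}))$ now proves the lower bound in \eqref{eq:squ}. This completes the proof of Theorem~\ref{thm:main}.

\section{Open Problems}

For constant $\eps$ that is small enough, Corollary~\ref{cor:turan} is tight up to a factor $n^{o(1)}$ for triangles and squares, and by \cite[Theorem 1.8]{Fei26} it is tight up to a constant for trees. Our lower bound argument is specific to short cycles, since a longer cycle in a lift need not project to a cycle.

\begin{problem}
Which graphs $H$ with $t$ edges satisfy $\sam\big(\cG^{H\textup{-free}}_n,\eps\big)\geq\ex(n,H)^{1-1/t-o(1)}$ for some constant $\eps>0$?
\end{problem}

\end{document}
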